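\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NON}{\mathrm{NON}}
\newcommand{\LPOPT}{\mathrm{LPOPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\bm{1}_{[#1]}}

\begin{document}

\title{Non-adaptive Approaches to Correlated and Risky Stochastic Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stochastic knapsack problem, in which the size of an item is
revealed only once it has been irrevocably inserted. Its adaptivity gap is the
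worst-case ratio between the best adaptive policy and the best list of items
fixed in advance. We study this ratio in two settings. In the correlated
setting, the reward of an item may depend arbitrarily on its size. We prove that
the gap lies between $e$ and $2e\approx 5.44$. This improves the upper bound of
$8$ due to Gupta, Krishnaswamy, Molinaro and Ravi (2011), as well as the lower
bound of $1+1/e$. In the risky setting, an overflow forfeits all of the value
collected. We prove that the gap is at most $4$, improving the bounds of $9.5$
due to Dean, Goemans and Vondr\'ak (2008) and $8.47$ due to Barak and
Talgam-Cohen (2026). Neither upper bound requires small items or additional
capacity. Both use the recently proven inequality of Samuels.
\end{abstract}

\section{Introduction}

In a stochastic packing problem, one must commit to an item before learning how
much of a resource it consumes. An optimum solution is a decision tree, which may
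be too large to write down, and which can only be executed if the remaining
resource is inspected after every step. In applications such as scheduling jobs
of uncertain duration, a plan fixed in advance is much easier to use. It is
therefore natural to ask how much such a plan gives up.

Dean, Goemans and Vondr\'ak \cite{DGV} formalized this question through the
\emph{adaptivity gap} of the \emph{stochastic knapsack} problem. In their main
model, items have fixed values and independent random sizes, and the first item
to overflow the knapsack ends the process and earns nothing. They proved that the
gap is at most $4$. Barak and Talgam-Cohen \cite{BT} recently showed that it is
at least $1+1/e$. For two standard variants of this model, the known upper bounds
are at least twice as large.

Gupta, Krishnaswamy, Molinaro and Ravi \cite{GKMR} considered \emph{correlated}
rewards; that is, the reward and the size of an item are drawn from an arbitrary
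joint distribution. They showed that the linear program (LP) of \cite{DGV} is too
weak in this setting, introduced a time-indexed LP, and rounded it at a loss of a
factor of $8$. Li and Yuan \cite{LY} (using slightly more capacity) and Ma
\cite{Ma} later obtained $(2+\eps)$-approximations, but their policies are
adaptive. To our knowledge, $8$ has remained the best upper bound on the
adaptivity gap, and the best lower bound is the one inherited from fixed values.

In the \emph{risky} setting, values are fixed, but an overflow forfeits
everything. It also appears under the names fixed-set \cite{DGV}, all-or-none
\cite{BGK} and blackjack \cite{LV,FLX} knapsack. The results of \cite{DGV} bound
its adaptivity gap by $9.5$, and Levin and Vainer \cite{LV} proved a lower bound
of $1.5$. Barak and Talgam-Cohen \cite{BT} improved these bounds to $8.47$ and
$2$. For efficient \emph{adaptive} policies which respect the capacity, Fu, Li
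and Xu \cite{FLX} gave an $(8+\eps)$-approximation, which was improved to
$2e+1+\eps\approx 6.44$ in \cite{BT}.

\subsection{Preliminaries}

An instance $I$ of the \textbf{correlated stochastic knapsack problem} consists
of an integer capacity $B$ and items $[n]:=\{1,\ldots,n\}$. Item $i$ has a
non-negative integer \textbf{size} $S_i$ and a non-negative \textbf{reward} $R_i$
of finite mean. The pairs $(S_i,R_i)$ are independent across items and have known
distributions. Items are inserted one at a time, each at most once, and
$(S_i,R_i)$ is revealed when $i$ is inserted. The \textbf{start time} of an item
is the total size of the items inserted before it. An item with start time $t$
earns $R_i$ if $t+S_i\le B$. Otherwise it earns nothing and the process ends. Its
expected reward is thus
\[
   r_i(t):=\E\big[R_i\cdot\ind{t+S_i\le B}\big],
\]
which is non-increasing in $t$.

An instance of the \textbf{risky stochastic knapsack problem} has capacity $1$.
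Item $i$ has a fixed \textbf{value} $v_i\ge0$ and an independent real size
$S_i\ge 0$. A set $T\subseteq[n]$ \textbf{fits} if $\sum_{i\in T}S_i\le1$. Items
are again inserted one at a time, and one may stop at any point. If $T$ is the set
of all inserted items, then the reward is $v(T):=\sum_{i\in T}v_i$ if $T$ fits,
and $0$ otherwise. We use the same notation for sums of other item parameters.

In either problem, an \textbf{adaptive policy} chooses its next action based on
everything revealed so far. A \textbf{non-adaptive policy} is a list of distinct
items, which are inserted in order regardless of what is revealed. We denote the
optimum expected rewards of these two classes by $\OPT(I)$ and $\NON(I)$, and the
\textbf{adaptivity gap} is $\sup_I\OPT(I)/\NON(I)$. A randomly chosen list earns
at most $\NON(I)$ in expectation. In the risky problem the order of a list is
irrelevant, and the set $T$ earns $\val(T):=v(T)\cdot\P[T\text{ fits}]$.

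We rely on one external result. It was conjectured by Samuels \cite{Samuels} and
proven by Ling \cite{Ling}; see Han and Nie \cite{HN} for another proof and a
refinement.

\begin{theorem}[Samuels' inequality, Theorem 1.1 in \cite{Ling}]\label{thm:samuels}
Let $X_1,\ldots,X_n$ be independent non-negative random variables with means
$\mu_1\le\cdots\le\mu_n$, where $\sum_i\mu_i<1$. If $D_i:=1-\sum_{k<i}\mu_k$, then
\[
  \P\Big[\sum_{i=1}^n X_i<1\Big]\ \ge\ \min_{i\in[n]}\ \prod_{j=i}^n\Big(1-\frac{\mu_j}{D_i}\Big).
\]
\end{theorem}

We apply it through two consequences, which we prove in
Appendix~\ref{sec:samuels}. The second is in the spirit of Paulin's derivation
\cite{Paulin} of Feige's conjecture from that of Samuels. In both,
$X_1,\ldots,X_n$ are independent and non-negative with means $\mu_1,\ldots,\mu_n$.

\begin{lemma}\label{lem:product}
If $\sum_i\mu_i+\max_i\mu_i\le1$, then $\P[\sum_iX_i<1]\ge\prod_i(1-\mu_i)$.
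\end{lemma}

\begin{lemma}\label{lem:bounded}
If $\max_i\mu_i\le\vartheta$ and $\sum_i\mu_i\le m$, where $0<\vartheta<1$ and $m<1$, then
\[
  \P\Big[\sum_iX_i<1\Big]\ \ge\ \min\Big\{(1-\vartheta)^{m/\vartheta},\ \frac{1-m}{1-m+\vartheta}\Big\}.
\]
\end{lemma}

\subsection{Our Results}

We begin with correlated rewards.

\begin{theorem}\label{thm:correlated}
Suppose that $I$ is an instance of the correlated stochastic knapsack problem.
The list returned by Algorithm~\ref{alg:correlated} has expected reward at least
\[
   \frac{1}{2e}\cdot\OPT(I).
\]
The algorithm runs in time polynomial in $B$ and the size of the input.
\end{theorem}

As in \cite{GKMR}, each item samples a tentative start time from a time-indexed
LP, and the items are sorted by these times. The analysis of \cite{GKMR} samples
at rate $1/4$, so that Markov's inequality places each item on time with
probability $1/2$. We sample at rate $1/2$, where that argument gives nothing, and
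use Lemma~\ref{lem:product} instead. This alone does not suffice, as a few heavy
items can delay an item more than many light ones of the same total weight. Our
solution is to lower the sampling rate of each item according to the congestion
which it causes itself. An item cannot delay itself, and this repays the reduction
exactly.

Our next result shows that Theorem~\ref{thm:correlated} is within a factor of two
of the truth.

\begin{theorem}\label{thm:lower}
For every $\eps>0$, there is an instance $I$ of the correlated stochastic
knapsack problem for which $\OPT(I)\ge(e-\eps)\cdot\NON(I)>0$.
\end{theorem}

Finally, we consider the risky problem.

\begin{theorem}\label{thm:risky}
Suppose that $I$ is an instance of the risky stochastic knapsack problem. If $T$
is the set returned by Algorithm~\ref{alg:risky}, then
\[
   \val(T)\ge\frac14\cdot\OPT(I).
\]
\end{theorem}

Like the algorithm of \cite{BT}, Algorithm~\ref{alg:risky} returns either a
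single item or a prefix of a greedy ordering. The analyses of \cite{DGV,BT} compare
against an LP which is valid even when overflows are not penalized, and which
gives the adaptive policy a budget of $2$. We use a potential function which
accounts for the penalty, and which reduces the budget to $3/e$ for a suitable
measure of item size.

\begin{remark}
Algorithm~\ref{alg:risky} can be implemented efficiently with a ratio of $4+\eps$
(see Remark~\ref{rem:efficient}). It therefore also improves on the adaptive
approximation algorithms of \cite{FLX,BT}. We do not determine the exact
adaptivity gap of either problem.
\end{remark}

\section{Correlated Rewards}\label{sec:correlated}

Let $I$ be an instance of the correlated problem. For each $i\in[n]$ and
$t\in\{0,\ldots,B\}$, we introduce a variable $x_{i,t}$ for the probability that
$i$ is inserted with start time $t$. We use the time-indexed LP of \cite{GKMR},
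with the capacity constraints written one time unit at a time, as in Ma \cite{Ma}.
\begin{align}
\text{maximize}\quad & \sum_{i=1}^n\sum_{t=0}^B r_i(t)\,x_{i,t} \tag{LP-time}\label{LP}\\
\text{subject to}\quad & \sum_{t=0}^B x_{i,t}\le1 && \forall i\in[n] \label{eq:once}\\
& \sum_{i=1}^n\sum_{t\le\tau}\P[t+S_i>\tau]\,x_{i,t}\le1 && \forall \tau\in\{0,\ldots,B\} \label{eq:occupancy}\\
& x_{i,t}\ge0 && \forall i\in[n],\ t\in\{0,\ldots,B\}\notag
\end{align}
Denote its optimum value by $\LPOPT(I)$. We include the short proof of the
following known fact.

\begin{lemma}\label{lem:relaxation}
$\OPT(I)\le\LPOPT(I)$.
\end{lemma}

\begin{proof}
Given an adaptive policy, let $x_{i,t}$ be the probability that it inserts $i$
with start time $t$. This event is independent of $(S_i,R_i)$, so the objective
equals the expected reward of the policy. Constraint \eqref{eq:once} is clear. The
left-hand side of \eqref{eq:occupancy} is the expected number of inserted items
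whose start time $t$ satisfies $t\le\tau<t+S_i$, and there is never more than one
such item.
\end{proof}

Fix an optimum solution $x$ to \ref{LP}. For $t\le\tau$, define
\[
   \omega_i(t,\tau):=\P[t+S_i>\tau]+\frac{\E[S_i\cdot\ind{t+S_i\le\tau}]}{\tau+1}.
\]
This is the mean of a quantity which equals $1$ when $\tau<t+S_i$, and equals
$S_i/(\tau+1)<1$ otherwise. Thus, $\omega_i(t,\tau)$ lies in $[0,1]$ and is
non-increasing in $\tau$. We define the \textbf{congestion} caused by $i$ at time
$\tau$ as
\[
   \lambda_i(\tau):=\frac12\sum_{t\le\tau}x_{i,t}\,\omega_i(t,\tau).
\]

\begin{algorithm}[H]
\caption{Attenuated Start Times}\label{alg:correlated}
\begin{algorithmic}[1]
\Require an instance $I$ of the correlated problem.
\Ensure a list of distinct items.
\State Compute an optimum solution $x$ to \ref{LP}.
\State Set $y_{i,t}\leftarrow\frac12\,x_{i,t}\,e^{-\lambda_i(t)}$ for each $i$ and $t$.
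\For{each $i\in[n]$ independently}
\State Draw a label $\ell_i$, equal to $t$ with probability $y_{i,t}$, and to $\infty$ otherwise.
\EndFor
\State \Return the items with finite labels, in non-decreasing order of label (ties broken by index).
\end{algorithmic}
\end{algorithm}

Exponential attenuation is a familiar tool in contention resolution (see Lee and
Singla \cite{LS}). Here the same attenuation must work for every later time $\tau$
at once, which is why we need the monotonicity of $\omega_i(t,\cdot)$. We first
record what the LP constraints say about congestion.

\begin{lemma}\label{lem:congestion}
For each $\tau\in\{0,\ldots,B\}$,
\begin{equation}\label{eq:volume}
  \sum_{i=1}^n\sum_{t\le\tau}x_{i,t}\,\frac{\E[S_i\cdot\ind{t+S_i\le\tau}]}{\tau+1}\le1 .
\end{equation}
Moreover, $\sum_i\lambda_i(\tau)\le1$, and $\lambda_i(\tau)\le1/2$ for each $i$.
\end{lemma}

\begin{proof}
Observe that $S_i\cdot\ind{t+S_i\le\tau}\le\sum_{\sigma=t}^{\tau}\ind{t+S_i>\sigma}$.
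Thus, \eqref{eq:volume} follows by summing \eqref{eq:occupancy} over the times
$0,\ldots,\tau$. Adding \eqref{eq:volume} to \eqref{eq:occupancy} yields
$\sum_i\lambda_i(\tau)\le1$. The last claim follows from \eqref{eq:once}, as
$\omega_i\le1$.
\end{proof}

\begin{lemma}\label{lem:attenuation}
For each $i$ and $\tau$, we have
$\sum_{t\le\tau}y_{i,t}\,\omega_i(t,\tau)\le1-e^{-\lambda_i(\tau)}$.
\end{lemma}

\begin{proof}
For $t\le\tau$, set $z_t:=\frac12\sum_{s\le t}x_{i,s}\,\omega_i(s,\tau)$, and set
$z_{-1}:=0$. Since $\omega_i(s,t)\ge\omega_i(s,\tau)$, we have
$\lambda_i(t)\ge z_t$. As such,
\[
   y_{i,t}\,\omega_i(t,\tau)\le(z_t-z_{t-1})\,e^{-z_t}\le e^{-z_{t-1}}-e^{-z_t}.
\]
The sum over $t\le\tau$ telescopes, and $z_\tau=\lambda_i(\tau)$.
\end{proof}

We can now bound the probability that an item starts no later than its label.

\begin{lemma}\label{lem:ontime}
For each $i\in[n]$ and $\tau\in\{0,\ldots,B\}$,
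\[
   \P\Big[\sum_{j\ne i}S_j\cdot\ind{\ell_j\le\tau}\le\tau\Big]\ \ge\ e^{\lambda_i(\tau)-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Throughout the proof, $j$ ranges over
$[n]\setminus\{i\}$. Say that $j$ \emph{overhangs} if $\ell_j\le\tau<\ell_j+S_j$,
and let $c_j$ be the probability of this event. Define
\[
   X_j:=\frac{S_j\cdot\ind{\ell_j+S_j\le\tau}}{\tau+1},\qquad m_j:=\E[X_j].
\]
Sizes are integers, so the event in the lemma occurs whenever no $j$ overhangs and
$\sum_jX_j<1$.

Since $y_{j,t}\le x_{j,t}/2$, inequality \eqref{eq:volume} implies that
$\sum_jm_j\le1/2$. Moreover, $c_j+m_j=\sum_{t\le\tau}y_{j,t}\,\omega_j(t,\tau)$.
Setting $q:=e^{-1/2}$, Lemmas~\ref{lem:congestion} and~\ref{lem:attenuation} yield
\begin{equation}\label{eq:survive}
   1-c_j-m_j\ \ge\ e^{-\lambda_j(\tau)}\ \ge\ q .
\end{equation}

Let us condition on the event that no $j$ overhangs. The variables $X_j$ remain
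independent. As $X_j=0$ when $j$ overhangs, their conditional means are
\[
   \mu_j=\frac{m_j}{1-c_j}\le\frac{m_j}{q+m_j}\le\frac{m_j}{q}.
\]
Let $k$ maximize $\mu_k$, and set $u:=q+m_k$. By the AM--GM inequality,
\[
  \sum_j\mu_j+\mu_k\ \le\ \frac{2m_k}{q+m_k}+\frac{1/2-m_k}{q}
   \ =\ 3+\frac1{2q}-\Big(\frac{2q}{u}+\frac uq\Big)
   \ \le\ 3+\frac{\sqrt e}{2}-2\sqrt2\ <\ 0.996 .
\]
Thus, Lemma~\ref{lem:product} applies. After removing the conditioning, the
probability in question is at least
\[
   \prod_j(1-c_j)(1-\mu_j)=\prod_j(1-c_j-m_j)\ \ge\ \exp\Big(-\sum_j\lambda_j(\tau)\Big)\ \ge\ e^{\lambda_i(\tau)-1},
\]
where we have used \eqref{eq:survive} and then Lemma~\ref{lem:congestion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correlated}]
Condition on $\ell_i=\tau$, where $\tau\le B$. Every item listed before $i$ has a
label of at most $\tau$. If the event of Lemma~\ref{lem:ontime} occurs, then $i$ is
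inserted with start time at most $\tau$. This event and the start time are
independent of $(S_i,R_i)$, so $i$ then earns at least $r_i(\tau)$ in expectation.
The event is also independent of $\ell_i$. The expected reward of the list is
therefore at least
\[
   \sum_{i,\tau}y_{i,\tau}\,e^{\lambda_i(\tau)-1}\,r_i(\tau)
   =\frac1{2e}\sum_{i,\tau}x_{i,\tau}\,r_i(\tau)=\frac{\LPOPT(I)}{2e}.
\]
Lemma~\ref{lem:relaxation} now gives the guarantee. The running time follows since
\ref{LP} has $n(B+1)$ variables and $n+B+1$ constraints other than non-negativity.
\end{proof}

\subsection{Defining the Hard Instances}

In order to prove Theorem~\ref{thm:lower}, it is convenient to work with
deadlines. In a \textbf{deadline instance}, each item $k\in[n]$ has an independent,
bounded, non-negative integer size $S_k$ and an integer deadline $d_k\ge0$. There
is no capacity. An item is \textbf{on time} if its start time is at most $d_k$, and
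a policy earns the number of items which it inserts on time.

Deadlines can be encoded by rare, large rewards; related devices appear in
\cite{GKMR,ES}. Let $B$ be the sum of $\max_kd_k$ and the largest possible total
size. With probability $\gamma$, give item $k$ size $B-d_k$ and reward $1/\gamma$.
Otherwise, give it size $S_k$ and reward $0$. Then $r_k(t)=\ind{t\le d_k}$, so every
policy for this correlated instance earns its expected number of on-time items.
With probability at least $1-n\gamma$, no item takes its rare outcome. Thus, each
list has the same value in the two instances, up to an additive $n^2\gamma$, and an
adaptive policy for the deadline instance carries over at the same loss. Since
$\gamma$ is arbitrary, it suffices to prove Theorem~\ref{thm:lower} for deadline
instances.

Fix integers $\Lambda,H,R\ge2$, and set $n:=R^{H+1}$. For each $j\in[n]$ and
$s\in[H]$, item $j$ \textbf{fires at scale} $s$ with probability
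$1-\exp(-\Lambda/(HR^s))$, and all of these events are independent. If $j$ does not
fire, set $J_j:=0$ and $S_j:=0$. Otherwise, set $J_j:=R^s$ for the largest scale
$s$ at which it fires, and set $S_j:=n^{\,j+J_j}$. Finally, set $d_k:=n^k-1$.

Fewer than $n$ sizes, each at most $n^{k-1}$, sum to at most $d_k$. Therefore,
\begin{equation}\label{eq:blocking}
\text{$k$ is on time if and only if no item $j$ inserted before $k$ fires at a scale $s$ with $j+R^s\ge k$.}
\end{equation}

\begin{proposition}\label{prop:adaptive}
There is an adaptive policy which earns at least $n/(1+\Lambda)$.
\end{proposition}

\begin{proof}
Begin with item $1$. After inserting $j$, move to item $j+J_j+1$, and stop once
this index exceeds $n$. By \eqref{eq:blocking}, every inserted item is on time. The
sum of $1+J_j$ over the inserted items is at least $n$. On the other hand, $J_j$ is
independent of whether $j$ is inserted, and
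$\E[J_j]\le\sum_{s=1}^HR^s\cdot\Lambda/(HR^s)=\Lambda$. The claim follows by taking
expectations.
\end{proof}

\subsection{Bounding the Non-adaptive Policies: Theorem \ref{thm:lower}}

A list might try to avoid blocking by choosing its items in well-separated bursts.
We show that this can only help at a few of the scales. The averaging over scales
is similar to the arguments used for selective prediction \cite{Drucker,QV}.

\begin{proposition}\label{prop:nonadaptive}
Every list earns at most
\[
   n\Big(\frac1{e\Lambda}+\frac2H+\Lambda\sqrt{\frac2H}+\frac{3\Lambda+H\ln H}{R}\Big).
\]
\end{proposition}

\begin{proof}
First delete from the list every item which is on time with probability less than
$1/H$. This costs at most $n/H$, and can only help the other items. Let $T$ be the
set of items which remain. For $k\in T$, define
\[
   \beta_s(k):=R^{-s}\cdot\big|\{j\in T:\ j\text{ is listed before }k\text{ and }j\ge k-R^s\}\big| .
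\]
By \eqref{eq:blocking} and convexity,
\begin{equation}\label{eq:jensen}
  \frac1H\ \le\ \P[k\text{ is on time}]=\exp\Big(-\frac\Lambda H\sum_{s=1}^H\beta_s(k)\Big)
  \ \le\ \frac1H\sum_{s=1}^He^{-\Lambda\beta_s(k)}.
\end{equation}

Let us first show that the list is nearly sorted. Every $j>k$ which is listed
before $k$ contributes $1/R$ to $\beta_1(k)$. By the first inequality of
\eqref{eq:jensen}, there are at most $HR\ln H/\Lambda$ such items. For $k\in T$, let
$\iota(k)$ be the number of items $j<k$ which are listed after $k$. Counting the
inverted pairs in two ways,
\begin{equation}\label{eq:inversions}
   \sum_{k\in T}\iota(k)\le\frac{nHR\ln H}{\Lambda}.
\end{equation}
Moreover, if $g_s(k):=R^{-s}\,|T\cap[k-R^s,k-1]|$ for $k\in[n]$, then
$\beta_s(k)\ge g_s(k)-\iota(k)/R^s$ for $k\in T$.

For the remainder of the proof, expectations are over a uniformly random
$k\in[n]$. For $1\le s\le H+1$, partition $[n]$ into consecutive \emph{$s$-blocks}
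of length $R^s$. Let $f_s(k)$ be the density of $T$ in the $s$-block containing $k$.
The partitions are nested, so
$\E[(f_{s-1}-f_{s+1})^2]=\E[f_{s-1}^2]-\E[f_{s+1}^2]$. These terms sum to at most
$2$ over $s=2,\ldots,H$, and so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:energy}
   \frac1H\sum_{s=2}^H\E|f_{s-1}-f_{s+1}|\le\sqrt{2/H}.
\end{equation}

Fix $2\le s\le H$. For all but a $1/R$ fraction of the indices $k$, the window
$[k-R^s,k-1]$ lies within the $(s+1)$-block of $k$. For such $k$, the averages of
$\bm1_T$ and of $f_{s-1}$ over the window differ by at most $2/R$, as the window
cuts at most two $(s-1)$-blocks. Also, $f_{s+1}$ equals $f_{s+1}(k)$ throughout the
window. Since each index lies in at most $R^s$ windows,
\begin{equation}\label{eq:window}
   \E|g_s-f_{s+1}|\le\E|f_{s-1}-f_{s+1}|+3/R .
\end{equation}
Now, $z\mapsto e^{-\Lambda z}$ is decreasing and $\Lambda$-Lipschitz on
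$[0,\infty)$. Thus, for $k\in T$,
\[
   e^{-\Lambda\beta_s(k)}\le e^{-\Lambda f_{s+1}(k)}+\Lambda\,|g_s(k)-f_{s+1}(k)|+\frac{\Lambda\,\iota(k)}{R^2}.
\]
Averaging within each $(s+1)$-block shows that
$\E[\bm1_T\,e^{-\Lambda f_{s+1}}]=\E[f_{s+1}e^{-\Lambda f_{s+1}}]\le1/(e\Lambda)$.
Together with \eqref{eq:inversions} and \eqref{eq:window}, this gives
\[
   \frac1n\sum_{k\in T}e^{-\Lambda\beta_s(k)}\le\frac1{e\Lambda}+\Lambda\,\E|f_{s-1}-f_{s+1}|+\frac{3\Lambda+H\ln H}{R}.
\]
It remains to sum \eqref{eq:jensen} over $k\in T$ and apply \eqref{eq:energy}. The
scale $s=1$ and the deleted items each contribute at most $n/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $R\to\infty$ and then $H\to\infty$. Propositions~\ref{prop:adaptive}
and~\ref{prop:nonadaptive} show that the adaptivity gap is at least
$e\Lambda/(1+\Lambda)$. As $\Lambda$ is arbitrary, the theorem follows.
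\end{proof}

\section{Risky Rewards}\label{sec:risky}

Let $I$ be an instance of the risky problem. We discard the items with $v_i=0$ or
$\P[S_i\le1]=0$, as they never help, and we assume that some item remains.

We treat separately the chance that an item overflows the knapsack on its own.
Define the \textbf{hazard} of $i$ as $h_i:=-\ln\P[S_i\le1]$. Let $S_i'$ be
distributed as $S_i$ conditioned on $S_i\le1$, independently across items, and set
$\mu_i:=\E[S_i']$. The \textbf{mass} of $i$ is
\[
   a_i:=\mu_i+\varphi(h_i),\qquad\text{where}\quad
   \varphi(h):=\begin{cases}h&\text{if }h\le1,\\ e^{h-1}&\text{if }h\ge1.\end{cases}
\]
Since $\varphi(h)\ge h$, Markov's inequality implies that for each $T\subseteq[n]$,
\begin{equation}\label{eq:fit}
   \P[T\text{ fits}]=e^{-h(T)}\cdot\P\Big[\sum_{i\in T}S_i'\le1\Big]\ \ge\ 1-a(T).
\end{equation}

\begin{algorithm}[H]
\caption{Best Prefix or Singleton}\label{alg:risky}
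\begin{algorithmic}[1]
\Require an instance $I$ of the risky problem.
\Ensure a set of items.
\State Index the items so that $a_1/v_1\le\cdots\le a_n/v_n$.
\State Let $\mathcal F$ consist of the singletons, and the prefixes $[k]$ with $\P\big[[k]\text{ fits}\big]\ge1/5$.
\State \Return a set $T\in\mathcal F$ which maximizes $\val(T)$.
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:efficient}
To implement Algorithm~\ref{alg:risky}, estimate by sampling the probability that
each prefix fits, to within a small additive error $\eta$. Keep the prefixes whose
estimates are at least $1/6$. With high probability, these include every prefix in
$\mathcal F$, and their values are known to within a factor of $1+O(\eta)$. This
yields a $(4+\eps)$-approximation using $\mathrm{poly}(n,1/\eps)$ samples and
arithmetic operations, given the values $h_i$ and $\mu_i$.
\end{remark}

\subsection{Bounding the Adaptive Policies}

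\begin{lemma}\label{lem:mass}
If $T^*$ is the set of items inserted by an adaptive policy, then
$\E[a(T^*)\cdot\ind{T^*\text{ fits}}]\le3/e$.
\end{lemma}

\begin{proof}
For $z\ge0$ and $c\le1$, define $\Psi(z,c):=f(z)+c\,g(z)$, where
\[
   f(z):=\begin{cases}e^{z-1}&\text{if }z\le1,\\ z&\text{if }z\ge1,\end{cases}
   \qquad
   g(z):=\begin{cases}(2-z)\,e^{z-1}&\text{if }z\le1,\\ 1&\text{if }z\ge1.\end{cases}
\]
Both $f$ and $g$ are positive and continuously differentiable, and $f(z)\ge z$. We
claim that
\begin{align}
   \Psi(z+\mu,c-\mu)&\le\Psi(z,c) &&\text{for }\mu\ge0\text{ and }c\le1,\label{eq:drift}\\
   e^{-h}\,\Psi(z+\varphi(h),c)&\le\Psi(z,c) &&\text{for }h\ge0\text{ and }0\le c\le1.\label{eq:crash}
\end{align}
For \eqref{eq:drift}, note that $\partial_z\Psi-\partial_c\Psi$ equals
$e^{z-1}(1-z)(c-1)\le0$ when $z\le1$, and equals $0$ when $z\ge1$. If $h\le1$, then
\eqref{eq:crash} holds since $f'\le f$ and $g'\le g$. If $h>1$, then its left-hand
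side is $e^{-h}(z+e^{h-1}+c)\le(1+z+c)/e$. This is at most $\Psi(z,c)$, as
$f(z)\ge(1+z)/e$ and $g(z)\ge1/e$.

Define the potential of a state to be $\Psi(z,c)$, where $z$ is the mass of the
inserted items and $c\in[0,1]$ is the remaining capacity. After an overflow, the
potential is $0$. Initially it equals $\Psi(0,1)=3/e$, and at the end it is at least
$a(T^*)\cdot\ind{T^*\text{ fits}}$. Thus, it suffices to show that no insertion
increases the potential in expectation.

Suppose that $i$ is inserted in the state $(z,c)$. By \eqref{eq:crash}, the
expected potential afterwards is
\[
  e^{-h_i}\,\E\big[\ind{S_i'\le c}\cdot\Psi(z+a_i,c-S_i')\big]
  \ \le\ \E\big[\ind{S_i'\le c}\cdot\big(F+(c-S_i')G\big)\big],
\]
where $F:=f(z+\mu_i)$ and $G:=g(z+\mu_i)$. We consider two cases.

If $F+cG\ge G$, then $F+(c-s)G\ge0$ for all $s\in[0,1]$, and so we may drop the
indicator. The resulting bound is $\Psi(z+\mu_i,c-\mu_i)$, which is at most
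$\Psi(z,c)$ by \eqref{eq:drift}.

If $F+cG<G$, then $\ind{s\le c}\cdot(F+(c-s)G)\le(1-s)(F+cG)$ for all $s\in[0,1]$.
The resulting bound is $(1-\mu_i)\Psi(z+\mu_i,c)\le e^{-\mu_i}\Psi(z+\mu_i,c)$. This
is at most $\Psi(z,c)$ by \eqref{eq:crash}, applied with $h=\mu_i\le1$.
\end{proof}

\begin{remark}
The constant $3/e$ cannot be improved. Take many items which have size $1$ with
probability $p$, and size $0$ otherwise. Insert items until one has size $1$, and
then continue for as long as the inserted mass is below $1$. As $p\to0$, the
quantity in Lemma~\ref{lem:mass} tends to
$\int_0^1e^{-z}e^{z-1}\,dz+\int_1^\infty ze^{-z}\,dz=3/e$.\footnote{This instance,
with $v_i=p$, is the introductory example of \cite{BT}, where its limiting optimum
is stated as $1+1/e$. By Lemma~\ref{lem:mass} and the calculation above, the limit
is $3/e$.}
\end{remark}

\subsection{Finding a Good Prefix: Theorem \ref{thm:risky}}

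We first adapt Lemma~\ref{lem:bounded} so as to account for hazards.

\begin{lemma}\label{lem:prefix}
Suppose that $\mu_i\le\vartheta$ for each $i\in T$, where $0<\vartheta<1$. If
$0\le h_0\le h(T)$ and $a(T)-h_0\le m<1$, then
\[
   \P[T\text{ fits}]\ \ge\ e^{-h_0}\cdot\min\Big\{(1-\vartheta)^{m/\vartheta},\ \frac{1-m}{1-m+\vartheta}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_L$ be further independent Bernoulli variables, each with mean
$1-e^{-(h(T)-h_0)/L}$, where $L$ is large enough that this is at most $\vartheta$.
By the identity in \eqref{eq:fit},
\[
   e^{h_0}\cdot\P[T\text{ fits}]
   =\P[Y_1=\cdots=Y_L=0]\cdot\P\Big[\sum_{i\in T}S_i'\le1\Big]
   \ \ge\ \P\Big[\sum_{l=1}^LY_l+\sum_{i\in T}S_i'<1\Big].
\]
The means of the variables on the right sum to at most $h(T)-h_0+\mu(T)\le m$, and
so the claim follows from Lemma~\ref{lem:bounded}.
\end{proof}

Let us scale the values so that $\max_{T\in\mathcal F}\val(T)=1$, and assume for a
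contradiction that $\OPT(I)>4$. Since the singletons belong to $\mathcal F$,
\begin{equation}\label{eq:single}
   v_i\le e^{h_i}\qquad\text{for each }i\in[n].
\end{equation}
As $v([n])>4$, there is a first index $j$ with $v([j])>1.8$. Set
\[
   W:=v([j]),\qquad \theta:=a_j/v_j,\qquad b:=3/e,\qquad \vartheta:=\max\{\theta,\,b/4\}.
\]
Our goal is to show that $[j]\in\mathcal F$ and $\val([j])>1$.

\begin{proposition}\label{prop:structure}
Under these assumptions, the following hold.
\begin{enumerate}
\item $b/4\le\vartheta<1/e$.
\item $a([j])\le b-\vartheta\,(4-W)$.
\item Each $i\le j$ satisfies $h_i<1$, $\mu_i\le\vartheta$ and
$\vartheta\,(v_i-1)\le h_i$. Moreover, $W<4.52$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\theta>0$, and let $k\in\{j-1,j\}$. By the ordering of the items,
$v_i-a_i/\theta$ is non-negative for $i\le k$ and non-positive for $i>k$. Thus, every
set $T$ satisfies $v(T)\le\big(v([k])-a([k])/\theta\big)+a(T)/\theta$, where the term
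in parentheses is non-negative. Lemma~\ref{lem:mass} then implies that
\begin{equation}\label{eq:lagrange}
   4<\OPT(I)\le v([k])+\frac{b-a([k])}{\theta}.
\end{equation}

To prove the first claim, suppose that $\theta\ge1/e$, and write $W':=v([j-1])\le1.8$
and $m':=a([j-1])$. By \eqref{eq:lagrange}, we have $m'<b$ and
$4<W'+e\,(b-m')$. That is, $W'>1+e\,m'$, and in particular $m'<1/2$. By
\eqref{eq:fit}, the prefix $[j-1]$ belongs to $\mathcal F$, and
$\val([j-1])>(1+2m')(1-m')\ge1$. This contradicts our scaling. Hence $\theta<1/e$,
and clearly $b/4<1/e$ as well.

If $\vartheta=\theta$, then the second claim follows from \eqref{eq:lagrange} with
$k=j$. Otherwise $\vartheta=b/4$, and
$a([j])\le\theta W\le\vartheta W=b-\vartheta(4-W)$.

Finally, let $i\le j$. By \eqref{eq:single}, we have
$a_i\le\vartheta v_i<e^{h_i-1}$. The definition of $\varphi$ then forces $h_i<1$,
and so $a_i=\mu_i+h_i$ and $v_i<e$. By convexity,
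\[
   \vartheta\,(v_i-1)\le\vartheta\,(e^{h_i}-1)\le\vartheta\,(e-1)\,h_i\le h_i .
\]
Thus, $\mu_i\le\vartheta v_i-h_i\le\vartheta$. Lastly, $W\le1.8+v_j<1.8+e<4.52$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risky}]
Set
\[
   W_1:=\min\{W,2.8\},\qquad h_0:=\vartheta\,(W-W_1),\qquad m:=b-\vartheta\,(4-W_1).
\]
We check the hypotheses of Lemma~\ref{lem:prefix} for $T=[j]$, using
Proposition~\ref{prop:structure}. If $W>2.8$, then $W-W_1\le v_j-1$, and so
$h_0\le h_j$. Otherwise, $h_0=0$. Moreover,
$a([j])-h_0\le m\le b-1.2\cdot b/4<1$. Therefore,
\begin{equation}\label{eq:value}
   \val([j])\ \ge\ W e^{-\vartheta(W-W_1)}\cdot\min\{P_1,P_2\},
\end{equation}
where $P_1:=(1-\vartheta)^{m/\vartheta}$ and $P_2:=(1-m)/(1-m+\vartheta)$.

Let us bound these two quantities. Writing $c:=4-W_1$, we have
\begin{equation}\label{eq:series}
   -\ln P_1=\Big(\frac b\vartheta-c\Big)\ln\frac1{1-\vartheta}
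   =b-\sum_{k\ge1}\Big(\frac ck-\frac b{k+1}\Big)\vartheta^k .
\end{equation}
Since $c\ge1.2>b$, every coefficient in the sum is positive. The right-hand side is
thus largest at $\vartheta=b/4$, which shows that
\begin{equation}\label{eq:P1}
   P_1\ge(1-b/4)^{W_1}\ge e^{-0.323\,W_1}.
\end{equation}
Next, $(b-1)/\vartheta\le4(b-1)/b<0.38$, and so
\begin{equation}\label{eq:P2}
   P_2=\frac{s}{1+s},\qquad\text{where}\quad s:=\frac{1-m}{\vartheta}=4-W_1-\frac{b-1}{\vartheta}\ \ge\ 3.62-W_1 .
\end{equation}

Suppose first that $W\in[1.8,2.8]$, so that $W_1=W$. The function $\ln W-0.323\,W$
is concave, and it is positive at both endpoints, as $\ln1.8>0.587$ and
$\ln2.8>1.02$. By \eqref{eq:P1}, we get $WP_1>1$. Similarly, $(W-1)(3.62-W)$ is
concave and exceeds $1.4$ at both endpoints. By \eqref{eq:P2}, we get $(W-1)s>1$,
which is equivalent to $WP_2>1$.

Suppose now that $W\in[2.8,4.52]$, so that $W_1=2.8$. For fixed $\vartheta$, the
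right-hand side of \eqref{eq:value} is log-concave in $W$, and we have just shown
that it exceeds $1$ at $W=2.8$. It remains to check $W=4.52$. By \eqref{eq:P2},
\[
   4.52\,e^{-1.72\,\vartheta}\,P_2\ \ge\ 4.52\cdot e^{-1.72/e}\cdot\frac{0.82}{1.82}\ >\ 1.08 .
\]
Keeping only the term $k=1$ of the sum in \eqref{eq:series},
\[
   1.72\,\vartheta-\ln P_1\ \le\ b+\Big(\frac b2+0.52\Big)\frac1e\ <\ 1.5\ <\ \ln4.52,
\]
and so $4.52\,e^{-1.72\,\vartheta}P_1>1$ as well.

In both cases, $\val([j])>1$. As $W<5$, the prefix $[j]$ fits with probability
greater than $1/5$, and so it belongs to $\mathcal F$. This contradicts our scaling.
Hence $\OPT(I)\le4\cdot\max_{T\in\mathcal F}\val(T)$, as required.
\end{proof}

\section{Conclusion and Open Problems}

We showed that the adaptivity gap of correlated stochastic knapsack lies in
$[e,2e]$, and that the adaptivity gap of risky stochastic knapsack is at most $4$.
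Several questions remain.

\begin{itemize}
\item What is the exact gap for correlated rewards? Lemma~\ref{lem:congestion}
charges one unit for the items which overhang a given time, and another for those
which finish by that time. The instances of Theorem~\ref{thm:lower} exploit only the
first kind of delay.

\item What is the exact gap in the risky setting? The proof of
Theorem~\ref{thm:risky} treats the adaptive policy and the greedy prefix separately,
and uses only two parameters of each size distribution.

\item Can the guarantee of Theorem~\ref{thm:correlated} be attained, up to $\eps$,
in time polynomial in $\log B$?
\end{itemize}

\appendix

\section{Consequences of Samuels' Inequality}\label{sec:samuels}

In both proofs, we order the means as in Theorem~\ref{thm:samuels}, and write
$Q_i:=\prod_{j\ge i}(1-\mu_j/D_i)$. It suffices to prove the claimed bound for each
$Q_i$.

\begin{proof}[Proof of Lemma \ref{lem:product}]
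We may assume that $\mu_n>0$, so that $\sum_j\mu_j<1$. Fix $i$, and set $D:=D_i$.
The hypothesis gives $0<\sum_{j\ge i}\mu_j\le D-\mu_n$. For $z\in[D,1]$, define
$G(z):=\sum_{j\ge i}\ln(1-\mu_j/z)$. Then
\[
   G'(z)=\sum_{j\ge i}\frac{\mu_j}{z\,(z-\mu_j)}\le\frac{D-\mu_n}{z\,(z-\mu_n)}\le\frac{D}{z^2}.
\]
Integrating, $G(1)-G(D)\le1-D=\sum_{k<i}\mu_k$. Thus,
\[
   Q_i=e^{G(D)}\ \ge\ \prod_{k<i}e^{-\mu_k}\cdot\prod_{j\ge i}(1-\mu_j)\ \ge\ \prod_{j=1}^n(1-\mu_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
By adding constant variables, each at most $\vartheta$, we may assume that the means
sum to exactly $m$. Fix $i$, and set $\delta:=1-m$ and $M:=\sum_{j\ge i}\mu_j\le m$,
so that $D_i=M+\delta$. If $M\le\vartheta$, then
\[
   Q_i\ge1-\frac{M}{M+\delta}\ge\frac{\delta}{\delta+\vartheta}.
\]
Suppose instead that $M>\vartheta$, and set $s:=\delta/\vartheta$. The function
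$\mu\mapsto\ln(1-\mu/D_i)$ is concave on $[0,\vartheta]$ and vanishes at $0$. Hence,
\[
   \ln Q_i\ge\psi(M/\vartheta),\qquad\text{where}\quad\psi(k):=k\ln\Big(1-\frac1{k+s}\Big)\quad\text{for }k\ge1 .
\]
Writing $x:=k+s>1$, we compute that
\[
   \psi'(k)=\ln\Big(1-\frac1x\Big)+\frac{k}{x(x-1)},\qquad
   \psi''(k)=\frac{(2s-1)\,x-s}{x^2(x-1)^2}.
\]
The numerator of $\psi''$ is affine in $x$ and negative at $x=0$. Thus, the set of
$k\ge1$ on which $\psi''>0$ is either empty or an unbounded interval. On this set
$\psi'<0$, since $\psi'(k)\to0$ as $k\to\infty$. Before this set, $\psi'$ is
non-increasing. Therefore, $\psi'$ never changes sign from negative to positive, and
$\psi$ attains its minimum over $[1,m/\vartheta]$ at an endpoint. The proof is
complete, as $e^{\psi(1)}=\delta/(\delta+\vartheta)$ and
$e^{\psi(m/\vartheta)}=(1-\vartheta)^{m/\vartheta}$.
\end{proof}

\end{document}
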